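\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\Rm{\operatorname{Rm}}

\begin{document}
\title[Optimal Decay Estimates for Harmonic Spinors]
{Optimal Decay Estimates for Harmonic Spinors without a Small-Energy Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this article we ask how large a harmonic spinor on a four-dimensional annulus can be at a given point, relative to its $L^2$ norm. Feehan \cite{F} gave an upper bound when the Dirac operator is coupled to a Yang-Mills connection of small energy. We prove a bound for every unitary connection, and we show that for anti-self-dual connections of bounded energy it has the correct order at every point. For Yang-Mills connections we also find the largest energy threshold below which Feehan's estimate holds, and the optimal form of that estimate for derivatives.

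\subsection{Statement of results}
Let $0<4r_0<r_1<\infty$ and write $r=|x|$ for $x\in\RR^4$. Set
$$
\Omega_t=\{tr_0<r<r_1/t\},\qquad \Omega=\Omega_1 .
$$
Let $g$ be a smooth metric on $\Omega$ which is comparable to the Euclidean metric $g_0$:
\begin{equation}\label{eq:metric}
c_0^{-1}g_0\le g\le c_0g_0 .
\end{equation}
Balls and distances are always Euclidean. Let $W=W^+\oplus W^-$ be the spinor bundle of a spin$^c$ structure, $A_d$ a smooth unitary connection on $\det(W^+)$, and $A$ a smooth unitary connection on a Hermitian bundle $E$. We use the norm $|F_A|^2=\sum_{i<j}\operatorname{tr}(F_{ij}^*F_{ij})$, for which the standard instanton has energy $8\pi^2$. The Dirac operator on $V=W\otimes E$ satisfies
\begin{equation}\label{eq:Bochner}
D_A^2=\nabla_A^*\nabla_A+\cR,\qquad \cR=\tfrac14\kappa_g+(F_A+\tfrac12F_{A_d})\cdot{},
\end{equation}
where $\kappa_g$ is the scalar curvature and the dot is Clifford multiplication. Let $q\ge0$ be the negative part of the least eigenvalue of $\cR$. For sections of $V^\pm=W^\pm\otimes E$ we may define $q$ using the restriction of $\cR$ to $V^\pm$, and then $q\le c(|\kappa_g|+|F_A^\pm|+|F^\pm_{A_d}|)$.

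Feehan's estimate \cite[Theorem 1.1]{F}, for harmonic spinors and Yang-Mills connections $A$, $A_d$ of sufficiently small energy, is
\begin{equation}\label{eq:Feehan}
|\nabla_A^k\phi|(x)\le cr^{-k}\bigl(r_0r^{-3}+r_1^{-2}\bigr)\|\phi\|_{L^2(\Omega)},\qquad x\in\Omega_2 .
\end{equation}
Our first result assumes nothing about the connections, the scalar curvature, or the eigenvalue.

\begin{thm}\label{thm:A}
There is a constant $c$, depending only on $c_0$, such that if $\phi\in L^2(\Omega,V)$ and $D_A\phi=\mu\phi$ with $\mu\in\RR$, then for all $x\in\Omega_{3/2}$,
\begin{equation}\label{eq:A}
|\phi|(x)\le c\left(\frac{r_0}{r^3}+\frac1{r_1^2}+\mu^2+\int_\Omega\frac{q(y)^{3/2}}{|x-y|^3}\,dy\right)\|\phi\|_{L^2(\Omega)} .
\end{equation}
\end{thm}

For Yang-Mills connections we can estimate the integral explicitly and treat all derivatives. Here we require, for $l\ge0$,
\begin{equation}\label{eq:metric2}
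|\partial^{l+1}g|\le c_{l+1}r^{-l}\bigl(r_0r^{-2}+r_1^{-1}\bigr),\qquad
|\nabla^l\Rm|\le c_{l+1}\bigl(r_0^2r^{-4-l}+r_1^{-2-l}\bigr),
\end{equation}
where $\Rm$ is the Riemann curvature of $g$.

\begin{thm}\label{thm:B}
Assume \eqref{eq:metric} and \eqref{eq:metric2}. Let $A$ and $A_d$ be Yang-Mills, with $\|F_A^\pm\|^2_{L^2(\Omega)}\le\Lambda_\pm$ and $\|F_{A_d}\|_{L^2(\Omega)}^2\le\Lambda_d$. Then there are sets $J^\pm\subset\Omega\times(0,\infty)$ with
$$
\#J^\pm\le \Lambda_\pm/8\pi^2
$$
such that, for every harmonic $\phi\in L^2(\Omega,V)$, every $k\ge0$ and every $x\in\Omega_2$,
\begin{equation}\label{eq:B}
|\nabla_A^k\phi|(x)\le c\Biggl(\frac{r_0}{r^{3+k}}+\frac1{r_1^{2+k}}+\sum_{(a,\lambda)\in J^+\cup J^-}\frac{\lambda}{(\lambda+|x-a|)^{3+k}}\Biggr)\|\phi\|_{L^2(\Omega)} .
\end{equation}
The constant depends only on $k$, $\Lambda_\pm$, $\Lambda_d$, the rank of $E$ and finitely many of the $c_l$. If $k=0$ and $\phi$ is a section of $V^\pm$, the sum may be restricted to $J^\pm$ and $c$ is independent of $\Lambda_\mp$.
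\end{thm}

\begin{cor}\label{cor:B}
If $\Lambda_+,\Lambda_-<8\pi^2$ in Theorem \ref{thm:B}, then on $\Omega_2$,
\begin{equation}\label{eq:cor}
|\nabla_A^k\phi|\le c\bigl(r_0r^{-3-k}+r_1^{-2-k}\bigr)\|\phi\|_{L^2(\Omega)} .
\end{equation}
\end{cor}

For $k\ge1$ this is stronger than \eqref{eq:Feehan}, even when the energy is small. Both terms in \eqref{eq:cor} are optimal, and both \eqref{eq:Feehan} and \eqref{eq:cor} fail for $\Lambda_-=8\pi^2$; see \S\ref{subsec:remarks}.

Our last result is a converse to Theorem \ref{thm:A} in the case which motivated \cite{F}, that of negative spinors and anti-self-dual connections. Define
$$
K(x)=\sup\bigl\{|\phi|(x):D_A\phi=0,\ \|\phi\|_{L^2(\Omega,V^-)}\le1\bigr\},\qquad
\cP(x)=\int_\Omega\frac{|F_A|^{3/2}(y)}{|x-y|^3}\,dy .
$$

\begin{thm}\label{thm:C}
Let $g$ be Euclidean, $A_d$ flat, and $A$ anti-self-dual with $\Lambda=\|F_A\|^2_{L^2(\Omega)}<\infty$. Then for every $x\in\Omega_2$,
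$$
c^{-1}(1+\Lambda)^{-3/4}\le\frac{K(x)}{r_0r^{-3}+r_1^{-2}+\cP(x)}\le c,
$$
where $c$ depends only on the rank of $E$. The exponent $3/4$ cannot be lowered.
\end{thm}

\subsection{Applications and earlier work}
The hypotheses on $g$ in \cite{F} are phrased in terms of the Green kernel and the scalar curvature, and the proof there also uses scale-invariant elliptic estimates. They are verified for Euclidean space, for small geodesic balls in manifolds of bounded geometry, and for asymptotically flat ends. In all three cases \eqref{eq:metric} holds, as does \eqref{eq:metric2} with $l=0$, which is all we use when $k=0$. The conditions with $l\ge1$ follow from the corresponding bounds on higher derivatives of the metric.

The proof of \eqref{eq:Feehan} rests on the estimate $|F_A|\le c(r_0^2r^{-4}+r_1^{-2})$ of Donaldson, R\aa de and Groisser-Parker \cite{DK,R,GP}. When $q$ obeys such a bound, the integral in \eqref{eq:A} is dominated by the first two terms (Lemma \ref{lem:pot}). Unlike \eqref{eq:Feehan}, however, \eqref{eq:A} also holds where curvature concentrates. For example, applying it in coordinate charts on a closed four-manifold $(M,g)$ gives, for every connection and every eigenspinor,
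$$
|\phi|(x)\le c(M,g)\Bigl(1+\mu^2+\int_Mq^{3/2}\operatorname{dist}(x,\cdot)^{-3}\Bigr)\|\phi\|_{L^2(M)} .
$$
This applies directly to the spliced connections of gluing theory, which satisfy no field equation.

Later work on the decay of spinors includes estimates at infinity for zero modes \cite{SU} and for critical nonlinear Dirac equations \cite{BF}, integrability of zero modes \cite{FL}, and three-circles estimates on necks \cite{CCZ}. Li \cite{Li} studies harmonic spinors of degenerating instantons through a local Nahm transform. On the Yang-Mills side, Yin \cite{Y} refines the neck analysis and Vieira \cite{V} proves decay at infinity in higher dimensions. The sharp gap theorem behind our constant $8\pi^2$ is due to Gursky, Kelleher and Streets \cite{GKS}; see also the optimal $\eps$-regularity theorem of Dayaprema and Waldron \cite{DW}. We are not aware of earlier versions of Theorems \ref{thm:A}, \ref{thm:B} or \ref{thm:C}.

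\subsection{Main ideas in the proofs}
We start from Feehan's differential inequality for $u=|\phi|^{2/3}$. He treats the curvature term as a small perturbation of the Laplacian. We treat it as a source, and control its potential by H\"older's inequality, using $\|u\|_{L^3}^3=\|\phi\|^2_{L^2}$. No smallness is then needed.

For Theorem \ref{thm:B} we show that $|F_A^\pm|^{1/2}$ is bounded by a sum of standard bubbles. This is a version for subsolutions of the $C^0$ theory of Druet, Hebey and Robert \cite{DHR}; see also \cite{P}. Derivatives are handled by Kato-Yau inequalities of higher order, in the spirit of Calder\'on and Zygmund \cite{CZ}.

For Theorem \ref{thm:C} we invert about $x$ and show by duality that a bound on $K(x)$ produces an almost parallel frame for $E$, which in turn controls the curvature. The model for this is the relation between bounded point evaluations and capacity \cite{FP}.

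\subsection{Outline of the article}
Section \ref{sec:Kato} contains the differential inequalities. In \S\ref{sec:A} we prove Theorem \ref{thm:A}, in a form valid in every dimension $n\ge3$. Theorem \ref{thm:B} is proved in \S\ref{sec:B} and Theorem \ref{thm:C} in \S\ref{sec:C}. Throughout, $\Delta=d^*d$, inner products are real, and $f\asymp h$ means $c^{-1}h\le f\le ch$.

\section{Kato-Yau inequalities and differential inequalities}\label{sec:Kato}
The results of this section are known, but we need their exact constants and so include short proofs. If $T$ is a section of a bundle with a metric connection and $f=(|T|^2+\eps)^{1/2}$, then
\begin{equation}\label{eq:power}
\Delta f^\alpha=\alpha f^{\alpha-2}\bigl(\langle\nabla^*\nabla T,T\rangle-|\nabla T|^2+(2-\alpha)|\nabla f|^2\bigr).
\end{equation}
Suppose this yields $\Delta f^\alpha\le bf^\alpha$ with $b$ locally bounded and independent of $\eps$. Letting $\eps\to0$ and using Caccioppoli's inequality, we see that $|T|^\alpha$ is locally in the Sobolev space $L^2_1$ and satisfies the same inequality weakly.

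\begin{lem}[\cite{F}]\label{lem:spinor}
In dimension $n\ge3$, let $D_A\phi=\mu\phi$ with $\mu\in\RR$, and put $\alpha=\frac{n-2}{n-1}$. Then $\Delta|\phi|^\alpha\le\alpha(q+\mu^2)|\phi|^\alpha$ weakly.
\end{lem}

\begin{proof}
In an orthonormal frame put $\tau_i=\nabla_i\phi+\frac\mu ne_i\cdot\phi$. Then $\sum e_i\cdot\tau_i=0$ and $\sum|\tau_i|^2=|\nabla\phi|^2-\frac{\mu^2}n|\phi|^2$. The first identity gives $|\tau_1|^2\le(n-1)\sum_{i>1}|\tau_i|^2$, so $|\tau_1|^2\le\frac{n-1}n|\nabla\phi|^2$. Take $T=\phi$ above. Since $f\nabla_1f=\langle\tau_1,\phi\rangle$ and $e_1$ is arbitrary, $(2-\alpha)|\nabla f|^2\le|\nabla\phi|^2$. Now use \eqref{eq:power} and \eqref{eq:Bochner}.
\end{proof}

In dimension four let $S,S'$ be the local half-spin bundles, in either order, so that the complexified cotangent bundle is $S\otimes S'$. The constants in the next lemma are special cases of those in \cite{B,CGH}.

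\begin{lem}\label{lem:higher}
Let $T$ be a section of $S^{\otimes N}\otimes E'$, where $E'$ has a unitary connection. Let $P$ symmetrize the $N+1$ factors $S$ of $\nabla T$, and put $e=(1-P)\nabla T$. Then for every real unit vector $v$,
$$
|\nabla_vT|\le\Bigl(\frac{N+2}{2N+2}\Bigr)^{1/2}|\nabla T|+|e| .
$$
\end{lem}

\begin{proof}
We have $v^\flat=2^{-1/2}\sum_{i=1}^2\epsilon_i\otimes\epsilon_i'$ for suitable orthonormal bases of $S$ and $S'$. Hence $|P(v^\flat\otimes t)|^2=\frac12\sum_i|P(\epsilon_i\otimes t)|^2$ for $t\in S^{\otimes N}$. The sum is an $SU(2)$-invariant Hermitian form of trace $\operatorname{tr}P=N+2$ which depends only on the symmetric part of $t$. By Schur's lemma it is at most $\frac{N+2}{N+1}|t|^2$. Taking adjoints bounds the contraction of $P\nabla T$ with $v$.
\end{proof}

For a section of $V^\pm$ (with $N=1$), the equation $e=0$ is the Dirac equation. For $F_A^\pm$ (with $N=2$), it is the Yang-Mills equation $d_AF_A^\pm=0$.

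\begin{lem}[\cite{R,GKS}]\label{lem:YM}
If $A$ is Yang-Mills, then $w=|F_A^\pm|^{1/2}$ satisfies, weakly,
$$
\Delta w\le\gamma w^3+c|\Rm|w,\qquad\gamma=2/\sqrt3 .
$$
For a line bundle the cubic term can be omitted.
\end{lem}

\begin{proof}
Write $F^+=F_1(e^{12}+e^{34})+F_2(e^{13}+e^{42})+F_3(e^{14}+e^{23})$, so that $|F^+|^2=2\sum|F_i|^2$. The Bochner formula reads $(\nabla^*\nabla F^+)_{ij}=\pm2\sum_l[F^+_{il},F^+_{lj}]+(\Rm*F^+)_{ij}$. Its quadratic term contributes $\pm24\langle F_1,[F_2,F_3]\rangle$ to $\langle\nabla^*\nabla F^+,F^+\rangle$. Diagonalizing $F_2$ shows that $|[F_2,F_3]|\le\sqrt2|F_2||F_3|$, so the contribution is at most $24\sqrt2(|F^+|^2/6)^{3/2}=2\gamma|F^+|^3$. Apply \eqref{eq:power} with $\alpha=1/2$ and Lemma \ref{lem:higher} with $N=2$. For $F^-$, reverse the orientation.
\end{proof}

\section{Decay estimates for arbitrary connections}\label{sec:A}
In this section $\Omega$ is an annulus in $\RR^n$, $n\ge3$, and $g$ satisfies \eqref{eq:metric}. Extend $g$ by $g_0$ to a measurable metric on $\RR^n$. We use three facts about operators $Lf=d^*(h^2df)$ with $1\le h\le2$. The Green kernel of $L$ on $\RR^n$ is comparable to $|x-y|^{2-n}$ \cite{LSW}. Weak subsolutions obey the maximum principle. Finally, if $f\ge0$ and $Lf\le ct^{-2}f$ on $B(y,t)$, then for $\sigma>1$ we have the mean value inequality \cite[Theorem 8.17]{GT}
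\begin{equation}\label{eq:mean}
f(y)\le ct^{-n/\sigma}\|f\|_{L^\sigma(B(y,t))}.
\end{equation}
We write $G$ for the Green operator of $\Delta$.

\begin{thm}\label{thm:general}
There are positive constants $\eps$ and $c$, depending only on $n$ and $c_0$, for which the following holds. Let $r=|x|\ge\frac32r_0$, let $0<R\le r_1-r$, and put $O=\Omega\cap B(x,R)$. Write $q+\mu^2=q_0+q_1$, where $q_0,q_1\ge0$ are continuous and $\sup_z\int_Oq_0(y)|z-y|^{2-n}dy\le\eps$. If $D_A\phi=\mu\phi$ with $\mu\in\RR$, then
$$
|\phi|(x)\le c\Bigl(r_0^{\frac n2-1}r^{1-n}+R^{-\frac n2}+\bigl\||x-\cdot|^{2-n}q_1\bigr\|_{L^p(O)}^{\frac{n-1}{n-2}}\Bigr)\|\phi\|_{L^2(O)},\qquad p=\frac{2(n-1)}n .
$$
\end{thm}

The splitting matters when $n\ge6$, where $|x-\cdot|^{2-n}$ is not locally in $L^p$ and one chooses $q_1=0$ near $x$.

\begin{proof}
We may assume that $\|\phi\|_{L^2(O)}=1$ and that the right-hand side is finite. Let $u=|\phi|^\alpha$ be as in Lemma \ref{lem:spinor} and let $\sigma=2/\alpha$. Then $\|u\|_{L^\sigma(O)}=1$ and $1/p+1/\sigma=1$.

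For small $\eps$ the function $h=1+2\alpha G(q_01_O)$ satisfies $1\le h\le2$, and so $\Delta h\ge\alpha q_0h$ on $O$. Therefore
$$
L(u/h)=h\Delta u-u\Delta h\le\alpha q_1hu\quad\text{weakly on }O.
$$
Let $v\ge0$ be the Green potential of $\alpha q_1hu1_O$ for the operator $L$. By H\"older's inequality,
\begin{equation}\label{eq:v}
v(x)\le c\bigl\||x-\cdot|^{2-n}q_1\bigr\|_{L^p(O)} .
\end{equation}
In particular the source is integrable. It is also locally bounded in $O$, so $v$ is a continuous weak solution there. Thus $f=(u/h-v)_+$ satisfies $Lf\le0$ on $O$. Since $0\le f\le u$, we have $\|f\|_{L^\sigma(O)}\le1$. We claim that
\begin{equation}\label{eq:f}
f(x)\le c\bigl(r_0^{n-2-n/\sigma}r^{2-n}+R^{-n/\sigma}\bigr).
\end{equation}
If $R\le4r$, then $B(x,R/12)\subset O$ and \eqref{eq:mean} applies. If $R>4r$, then $O$ contains $\{r_0<|y|<3R/4\}$. By \eqref{eq:mean} we have $f\le cr_0^{-n/\sigma}$ on $|y|=\frac32r_0$ and $f\le cR^{-n/\sigma}$ on $|y|=R/2$. Between these spheres, compare $f$ with a constant plus a multiple of the Green kernel of $L$ with pole at the origin. This proves \eqref{eq:f}.

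Finally, $u\le2(f+v)$, and the theorem follows from \eqref{eq:v} and \eqref{eq:f} on taking the power $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $n=4$, $q_0=0$ and $R=\min(r_1/4,1/|\mu|)$. Then $p=3/2$, and $\int_{B(x,R)}|\mu|^3|x-y|^{-3}dy\le c\mu^2$.
\end{proof}

\section{Decay estimates for Yang-Mills connections of bounded energy}\label{sec:B}
We return to dimension four. For a finite set $J\subset\Omega\times(0,\infty)$ let $\hat J=J\cup\{(0,r_0),(0,r_1)\}$, and define
$$
U_{a,\lambda}=\frac\lambda{(\lambda+|x-a|)^2},\qquad \cB=\sum_{\hat J}U_{a,\lambda},\qquad Q^m_l=\sum_{\hat J}\frac{\lambda^m}{(\lambda+|x-a|)^{2+m+l}} .
$$
The two added pairs account for the boundary of the annulus: on $\Omega$,
$$
\beta:=r_0r^{-2}+r_1^{-1}\asymp U_{0,r_0}+U_{0,r_1}.
$$
Constants may depend on $\#J$. By the pigeonhole principle, any fixed subinterval of $(1,2)$ contains a number $t$ such that each boundary sphere of $\Omega_t$ is at distance at least $c^{-1}$ times its radius from all the centers $a$. We call such an annulus \emph{admissible}.

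\subsection{Potential estimates}
Write $If(x)=\int_{\RR^4}|x-y|^{-2}f(y)\,dy$. Thus $Gf\asymp If$ for $f\ge0$.

\begin{lem}\label{lem:pot}
Let $U=U_{a,\lambda}$, $U'=U_{a',\lambda'}$, $b\in\RR^4$ and $t>0$. With universal constants:
\begin{enumerate}
\item[(a)] $I(U^3)\asymp U$ and $\int|x-y|^{-3}U^3dy\le c\lambda(\lambda+|x-a|)^{-3}$;
\item[(b)] $I\bigl(\min(|y-b|^{-1},tU)^3\bigr)\le ctU$;
\item[(c)] $I\bigl(|y-b|^{-1}U'U\bigr)\le cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a=0$. For (a), scale to $\lambda=1$ and split the integral at $|x-y|=(1+|x|)/2$, noting that $U^3$ is integrable.

Since $U\asymp\min(\lambda^{-1},\lambda|x|^{-2})$, it suffices to prove (b) and (c) with $U$ replaced by $1$ and by $|x|^{-2}$. For $U=1$, rearrangement lets us put all centers at the origin, and the integrals are then $3\pi^2t$ and $2\pi^2$.

Now let $U=|x|^{-2}$. In (b), the function $f=\min(|y-b|^{-1},t|y|^{-2})$ has $\int f^3\le ct$, as one sees by splitting at $|y|=t$. This deals with the region $|x-y|\ge|x|/2$. Elsewhere $f\le\min(|y-b|^{-1},4t|x|^{-2})$, and the case $U=1$ applies. In (c), combine the case $U=1$ with the inequality $|x-y|^{-2}|y|^{-2}\le2|x|^{-2}(|x-y|^{-2}+|y|^{-2})$.
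\end{proof}

By (a), $U\asymp G(U^3)$. Hence every positive combination of the functions $U_{a,\lambda}$ is comparable to a continuous $g$-superharmonic function.

\subsection{Subsolutions of the critical equation}

\begin{prop}\label{prop:bubbles}
Assume \eqref{eq:metric} and $|\partial g|\le c_1\beta$. Let $w\ge0$ be continuous and locally $L^2_1$ on $\Omega$, with
$$
\Delta w\le\gamma w^3+c'\beta^2w,\qquad\int_\Omega w^4\,dv_g\le\Lambda .
$$
Then there is a set $J$ with $\#J\le\Lambda/8\pi^2$ such that $w\le c\cB$ on $\Omega_{3/2}$, where $c=c(c_0,c_1,c',\Lambda)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of annuli, metrics and functions $w$ such that, for the $\nu$th term, $w\le\nu\cB$ fails for every permitted $J$. We suppress the index $\nu$ and pass to subsequences freely. A \emph{bubble} is a sequence $(a,\lambda)$ with
$$
a\in\Omega_{9/8},\qquad B(a,\lambda)\subset\Omega,\qquad\lambda\beta(a)\to0,\qquad\liminf\lambda^{-2}\int_{B(a,\lambda)}w^2>0 .
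$$
Two bubbles are \emph{distinct} if $(\lambda+\lambda'+|a-a'|)^2/(\lambda\lambda')\to\infty$.

\smallskip
\emph{Step 1. No subsequence has more than $\Lambda/8\pi^2$ pairwise distinct bubbles.}
Given a bubble, consider the functions $\lambda w(a+\lambda z)$. If $\lambda/|a|\to0$, their domains exhaust $\RR^4$. Otherwise we may assume $\lambda\asymp|a|$. Then $r_0/\lambda\to0$ and $r_1/\lambda\to\infty$, so the domains exhaust the complement of a point. In both cases $\lambda\beta(a+\lambda z)\to0$ locally uniformly, and so the rescaled metrics converge to a constant metric.

By Caccioppoli's inequality and Rellich's theorem, the functions converge, locally weakly in $L^2_1$ and strongly in $L^3$, to some $\hat w\in L^4(\RR^4)$ with $\Delta\hat w\le\gamma\hat w^3$ away from at most one point. The $L^4$ bound makes their squares uniformly integrable, so $\hat w\ne0$. Testing with $\chi^2\hat w$, where $0\le\chi\le1$ is a cutoff function, and using the sharp Sobolev inequality \cite{T}, we get
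$$
\frac{8\pi}{\sqrt6}\|\chi\hat w\|_{L^4}^2\le\int|\nabla(\chi\hat w)|^2\le\gamma\int\hat w^4+\int|\nabla\chi|^2\hat w^2 .
$$
Let $\chi\to1$, with $\|\nabla\chi\|_{L^4}$ bounded and the support of $\nabla\chi$ tending to the puncture and to infinity. The last term tends to zero, and so $\int\hat w^4\ge64\pi^2/(6\gamma^2)=8\pi^2$.

Now take finitely many distinct bubbles. For each, choose a compact set $Z$ carrying almost all of $\int\hat w^4$ and avoiding the puncture and the limit points $\lim(a'-a)/\lambda$ of those bubbles with $\lambda'/\lambda\to0$. The sets $a+\lambda Z$ are eventually disjoint, and Step 1 follows from lower semicontinuity.

Fix a subsequence carrying the largest possible number of pairwise distinct bubbles, and let $J$ consist of them. Put $d(y)=\min_{\hat J}|y-a|\le|y|$.

\smallskip
\emph{Step 2. For each $\eps\in(0,1)$ there is $C_\eps$, independent of $\nu$, with $w\le\max(C_\eps\cB,\eps/d)$ on $\Omega_{5/4}$.}
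If not, there are points $y\in\Omega_{5/4}$, along a subsequence, with $w(y)\ge\eps/d(y)$ and $w(y)/\cB(y)\to\infty$. Let $B$ be the closed ball about $y$ of radius $\eps/(2w(y))$. This radius is at most $d(y)/2$ and is $o(1/\beta(y))$. Hence $B\subset\Omega_{9/8}$ eventually, and $\cB\asymp\cB(y)$ on $B$.

Start with $a=y$. As long as $B(a,\eps/(4w(a)))$ contains a point where $w>2w(a)$, move $a$ to that point. All these balls lie in $B$, so the process stops. For the final $a$ put $\lambda=\eps/(4w(a))$. On $B(a,\lambda)$ we have $\Delta w\le c\lambda^{-2}w$, and \eqref{eq:mean} gives $\lambda^{-2}\int_{B(a,\lambda)}w^2\ge\eps^2/c$. Moreover $\lambda\cB(a)\le c\cB(y)/w(y)\to0$. Thus $(a,\lambda)$ is a bubble distinct from all those in $J$, contrary to maximality.

\smallskip
\emph{Step 3.} Choose an admissible $\Omega'$ between $\Omega_{3/2}$ and $\Omega_{5/4}$, and let $M=\sup_{\Omega'}w/\cB<\infty$. We allow $C_\eps$ to grow from line to line. By Step 2, $w\le C_\eps\cB$ on $\partial\Omega'$, and on $\Omega'$,
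$$
\Delta w\le c(w^3+\beta^3)\le C_\eps\cB^3+c\min(\eps/d,M\cB)^3 .
$$
The last term is at most a sum of $(\#\hat J)^2$ terms of the form $c\eps^3\min(|y-b|^{-1},MU_{a,\lambda}/\eps)^3$. The maximum principle and Lemma \ref{lem:pot}(a),(b) now give $M\le C_\eps+c\eps^2M$, with $c$ independent of $\eps$. Taking $\eps$ small bounds $M$ independently of $\nu$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Lemma \ref{lem:YM} we may apply Proposition \ref{prop:bubbles} to $|F_A^\pm|^{1/2}$, and this defines $J^\pm$. The inequality for $|F_{A_d}^\pm|^{1/2}$ is linear, so we may apply the proposition to a small multiple of this function, and no further pairs arise.

\smallskip
\emph{Step 1. The case $k=0$.} The two chiral components of a harmonic spinor are harmonic, so let $\phi$ be a section of $V^\pm$ and take $J=J^\pm$. On $\Omega_{3/2}$ we have $q^{3/2}\le c\cB^3$. By Lemma \ref{lem:pot}(a), this region contributes at most $cQ^1_0(x)$ to the integral in \eqref{eq:A}. Since $\|q\|_{L^2(\Omega)}\le c$, H\"older's inequality shows that for $x\in\Omega_{5/3}$ the rest of $\Omega$ contributes at most $c(r_0r^{-3}+r_1^{-2})$. Thus $|\phi|\le cQ_0^1\|\phi\|_{L^2}$ on $\Omega_{5/3}$, as required.

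\smallskip
\emph{Step 2. Preliminary bounds on derivatives.} Now take $J=J^+\cup J^-$ and put
$$
\varrho(x)=\min_{\hat J}(\lambda+|x-a|)\le2r.
$$
Let $\Phi$ denote either a harmonic section of $V^\pm$ of unit $L^2$ norm, with $m=1$, or one of $F_A^\pm$, $F_{A_d}^\pm$, with $m=2$. In each case $|\Phi|\le cQ^m_0\le c\varrho^{-2}$ on $\Omega_{5/3}$.

Fix a small $\tau>0$. On a ball $B(x,\tau\varrho(x))$ with $x\in\Omega_{7/4}$, each of $\varrho$, $\cB$, $Q^m_l$ is comparable to its value at $x$. After rescaling by $\varrho(x)$, the metric and the Yang-Mills connections are bounded with all derivatives on this ball, the latter in Coulomb gauge \cite{U}, \cite[\S2.3]{DK}. Interior elliptic estimates are therefore uniform, and they give $|\nabla^l\Phi|\le c\varrho^{-l}Q^m_0$ on $\Omega_{7/4}$.

Choose an admissible $\Omega'$ between $\Omega_2$ and $\Omega_{15/8}$. Its boundary has a two-sided collar $C\subset\Omega_{7/4}$, of width comparable to $r$, on which $\varrho\asymp r$. There $\varrho^{-l}Q^m_0\le cr^{-2-l}\le cQ^m_l$. We shall prove, for all the fields $\Phi$ at once, that
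\begin{equation}\label{eq:ind}
|\nabla^l\Phi|+\varrho|\nabla^{l+1}\Phi|\le cQ^m_l\quad\text{on }\Omega'\cup C .
\end{equation}
This contains \eqref{eq:B}. We already know it for $l=0$, and on $C$ for every $l$. By \eqref{eq:metric2} it also holds for $\Rm$, with $m=2$.

\smallskip
\emph{Step 3. The error terms.} Let $k\ge1$, assume \eqref{eq:ind} for $l<k$, and set $T=\nabla^k\Phi$ and $Q=Q^m_k$. Regard $T$ as a section of $S^{\otimes N}\otimes E'$ with $N=m+k$, the factors $S'$ being included in $E'$. Let $e$ be as in Lemma \ref{lem:higher}.

By the field equation, $\nabla^{k+1}\Phi$ is symmetric in the indices of $\Phi$ and the $S$-index of the innermost derivative. Any derivative can be moved innermost at the cost of curvature terms. Writing $\cF=(\Rm,F_A,F_{A_d})$, and differentiating the Bochner formula $\nabla^*\nabla\Phi=\cF*\Phi$ for the second inequality, we obtain
$$
|e|\le c\sum_{i+l=k-1}|\nabla^i\cF||\nabla^l\Phi|,\qquad|\nabla^*\nabla T|\le c\sum_{i+l=k}|\nabla^i\cF||\nabla^l\Phi| .
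$$
For $i+l=k-1$ we have $Q^2_iQ^m_l\le2\cB Q$. Indeed, a typical term is $\lambda^2\delta^{-4-i}\lambda'^m\delta'^{-2-m-l}$, with $\delta=\lambda+|x-a|$ and $\delta'=\lambda'+|x-a'|$. It is at most $\lambda\delta^{-2}\cdot\lambda'^m\delta'^{-2-m-k}$ if $\delta\ge\delta'$, and at most $\lambda'\delta'^{-2}\cdot\lambda^m\delta^{-2-m-k}$ otherwise. The induction hypothesis therefore gives
\begin{equation}\label{eq:errors}
|e|+\varrho|\nabla^*\nabla T|\le c\cB Q\quad\text{on }\Omega'\cup C .
\end{equation}

\emph{Step 4. Comparison.} Put $\alpha=2/(N+2)$. Then $Q^\alpha\asymp\sum_{\hat J}\lambda^{m\alpha-1}U_{a,\lambda}$, so there is a superharmonic function $h\asymp Q^\alpha$. Define $M$ by $M^\alpha=\sup_{\Omega'}|T|^\alpha/h$. The interior gradient estimate, \eqref{eq:errors} and the bound $\cB\le c/\varrho$ give
\begin{equation}\label{eq:grad}
|\nabla T|\le c(M+1)\varrho^{-1}Q\quad\text{on }\Omega' .
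\end{equation}
It remains to bound $M$. We may suppose that $M\ge1$ is so large that $|T|^\alpha<\frac12M^\alpha h$ on $C$. Then $O=\{x\in\Omega':|T|^\alpha>\frac12M^\alpha h\}$ has compact closure in $\Omega'$, and $|T|\asymp MQ$ on $O$. Note that $(2-\alpha)\frac{N+2}{2N+2}=1$ and $|e|\le|\nabla T|$. So \eqref{eq:power}, Lemma \ref{lem:higher}, \eqref{eq:errors} and \eqref{eq:grad} show that on $O$,
$$
\Delta|T|^\alpha\le c|T|^{\alpha-2}\bigl(|T||\nabla^*\nabla T|+|e||\nabla T|\bigr)\le cM^{\alpha-1}\varrho^{-1}\cB h .
$$
Since $\varrho^{-1}\le\sum_{\hat J}|x-a|^{-1}$, Lemma \ref{lem:pot}(c) gives $I(\varrho^{-1}\cB h)\le ch$. By the maximum principle, $|T|^\alpha\le(\frac12M^\alpha+cM^{\alpha-1})h$ on $O$. Hence $M\le2c$. Together with \eqref{eq:grad}, this proves \eqref{eq:ind} for $l=k$ and completes the proof. \qed

\section{Lower bounds for anti-self-dual connections}\label{sec:C}
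The upper bound in Theorem \ref{thm:C} is a case of Theorem \ref{thm:A}. For the lower bound, note that $K$, $\cP$, $r_0r^{-3}$ and $r_1^{-2}$ all scale in the same way under dilations. It is therefore enough to assume $K(x)\le1$ and to prove
\begin{equation}\label{eq:goal}
r_0r^{-3}+r_1^{-2}\le c,\qquad\cP(x)\le c(1+\Lambda)^{3/4} .
\end{equation}
In this section constants depend only on the rank of $E$, unless indicated otherwise.

\subsection{An almost parallel frame}
Let $X$ be the image of $\Omega-\{x\}$ under $z=(y-x)/|y-x|^2$. Give it the Euclidean metric in $z$ and the orientation transported from $\Omega$. From now on norms and operators refer to this metric. The connection is still anti-self-dual and has energy $\Lambda$. With $w=|F_A|^{1/2}$ we have
\begin{equation}\label{eq:inverted}
\cP:=\cP(x)=\int_X|z|w^3\,dz<\infty,\qquad\Delta w\le\gamma w^3 .
\end{equation}
The complement of $X$ consists of two closed balls. The image $Z_0$ of the inner hole has radius $r_0/(r^2-r_0^2)$ and lies in $\{2/(3r)\le|z|\le2/r\}$. The other ball, $Z_1$, contains $B(0,2/(3r_1))$ and lies in $\bar B(0,2/r_1)$.

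By conformal covariance of the Dirac operator, a harmonic $\psi\in L^2(X,V^-)$ corresponds to a harmonic spinor $\phi$ on $\Omega-\{x\}$ with $|\phi|=|z|^3|\psi|$ and $\|\phi\|_{L^2(\Omega)}=\||z|^{-1}\psi\|_{L^2(X)}<\infty$. A point is a removable singularity for $L^2$ harmonic spinors, since it can be cut off by functions whose gradients tend to zero in $L^2$. Thus $K(x)\le1$ implies
\begin{equation}\label{eq:eval}
\lim_{z\to\infty}|z|^3|\psi|\le\bigl\||z|^{-1}\psi\bigr\|_{L^2} .
\end{equation}

For any of our bundles, let $H$ be the completion of the compactly supported smooth sections over $X$ in the norm $\|\nabla\cdot\|_{L^2}$. We extend its elements by zero. Their lengths satisfy the Sobolev and Hardy inequalities on $\RR^4$, by Kato's inequality. Since $F_A^+=0$, formula \eqref{eq:Bochner} gives $\|D_A\zeta\|_{L^2}=\|\nabla\zeta\|_{L^2}$ for $\zeta\in H(V^+)$. Hence $D_AH(V^+)$ is closed in $L^2(X,V^-)$, and its orthogonal complement is the space of $L^2$ harmonic spinors. Let $\Pi$ be the orthogonal projection onto that complement.

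\begin{lem}\label{lem:proj}
If $\xi$ is a bounded measurable section of $V^-$ with compact support in $X$, then
$$
\bigl\||z|^{-1}\Pi\xi\bigr\|_{L^2}\le c\bigl(\||z|^{-1}\xi\|_{L^2}+\||z|^{-3}\xi\|_{L^1}\bigr).
$$
\end{lem}

\begin{proof}
We have $\Pi\xi=\xi-D_A\zeta$, where $\zeta\in H$ and $(\nabla\zeta,\nabla\eta)=(\xi,D_A\eta)$ for all $\eta\in H$. Put
$$
M_1=\||z|^{-1}\nabla\zeta\|_{L^2},\qquad M_2^2=\sup_{t>0}t^{-3}\int_{|z|=t}|\zeta|^2 .
$$
Both are finite, because $X$ avoids a neighborhood of the origin and $\int_{|z|=t}|\zeta|^2\le ct\|\nabla\zeta\|_{L^2}^2$. Take $\eta=\omega\zeta$ with $\omega=\max(|z|,t)^{-2}$. Integrating the term $\frac12\langle\nabla\omega,\nabla|\zeta|^2\rangle$ along rays, we find
$$
\int\omega|\nabla\zeta|^2+t^{-3}\int_{|z|=t}|\zeta|^2=(\xi,D_A(\omega\zeta))\le2M_1\||z|^{-1}\xi\|_{L^2}+2\int|z|^{-3}|\xi||\zeta| .
$$
Write $|\zeta|=f_0+f_1$, where $f_0$ is the average of $|\zeta|$ over spheres about the origin. Then $f_0\le cM_2$, while $\||z|^{-2}f_1\|_{L^2}\le cM_1$ by the Poincar\'e inequality on $S^3$. Taking the supremum over $t$ gives
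$$
M_1^2+M_2^2\le cM_1\||z|^{-1}\xi\|_{L^2}+cM_2\||z|^{-3}\xi\|_{L^1},
$$
and the lemma follows.
\end{proof}

Take a unitary frame for $E$ near $x$ which is parallel along rays from $x$. Multiply it by a cutoff function, equal to $1$ near $x$, with values in $[0,1]$. On $X$ this gives a section $s_0$ of $\operatorname{Hom}(E_x,E)$ which vanishes near $\partial X$, is unitary for large $|z|$, and has $|\nabla s_0|=O(|z|^{-3})$.

Let $s$ minimize $\|\nabla s\|_{L^2}$ in $s_0+H$, so that $\nabla^*\nabla s=0$. For a unit vector $v\in E_x$, the section $sv$ is the unique minimizer in $s_0v+H$. The fiberwise retraction onto the unit ball preserves this class and does not increase energy. Hence $|sv|\le1$, that is, $s^*s\le1$.

\begin{lem}\label{lem:frame}
We have $|\nabla s|\le c|z|^{-3}+|z|^{-1}b$ for a function $b\ge0$ with $\|b\|_{L^2}\le c$.
\end{lem}

\begin{proof}
Let $\epsilon$ be a parallel positive spinor of unit length and $v\in E_x$ a unit vector. The spinor $\Psi=D_A(\epsilon\otimes sv)$ is in $L^2$, and it is harmonic by \eqref{eq:Bochner}. For any $L^2$ harmonic $\psi$, Green's formula and \eqref{eq:eval} give
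$$
|(\psi,\Psi)|=|(\psi,D_A(\epsilon\otimes s_0v))|\le\lim_{t\to\infty}\int_{|z|=t}|\psi|\le2\pi^2\||z|^{-1}\psi\|_{L^2} .
$$
Taking $\psi=\Pi\xi$ and using Lemma \ref{lem:proj}, we obtain a constant $C$ with
$$
(\xi,\Psi)\le C\bigl(\||z|^{-1}\xi\|_{L^2}+\||z|^{-3}\xi\|_{L^1}\bigr).
$$
Let $f$ equal $(|\Psi|-C|z|^{-3})_+$ on a compact subset of $X$ and zero elsewhere, and choose $\xi=|z|^2f\Psi/|\Psi|$. The left side is $\int|z|^2f^2+C\int|z|^{-1}f$. Its second term cancels the second term on the right, leaving $\||z|f\|_{L^2}\le C$, whatever the compact set. Finally, the sum of $|\Psi|^2$ over orthonormal bases of $\epsilon$ and $v$ is $2|\nabla s|^2$, because $e_i\cdot e_j$ is trace-free on $W^+$ for $i\ne j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Put $\theta=\operatorname{tr}(1-s^*s)$ on $\RR^4$, with $s=0$ outside $X$. Then $0\le\theta\le c$ and $|\nabla\theta|\le c|\nabla s|$. Also $\theta\in L^4$, since $\theta\le c|s-s_0|$ near infinity. Let $Z=\{\theta\ge1/2\}$; this set contains $Z_0\cup Z_1$.

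\smallskip
\emph{Step 1. The set where the frame degenerates.} By Lemma \ref{lem:frame} and the Sobolev inequality on the exterior of the unit ball, $\|\theta\|_{L^4(|z|>1)}\le c$. Hence $Y=\{|z|>1,\ \theta>1/4\}$ has measure at most $c$. Let $\chi$ be a fixed cutoff function, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. The function $f=|z|\chi(\theta-1/4)_+$ vanishes outside $Y$, and $|\nabla f|\le c(1+b)1_Y$. Therefore $\|f\|_{L^4}\le c$, and so
\begin{equation}\label{eq:bad}
\int_Z|z|^4\,dz\le c .
\end{equation}
Restricting the integral to $Z_0$ and $Z_1$ gives the first inequality in \eqref{eq:goal}.

Let $t_0$ be a large constant, to be fixed below, such that $Z_1\subset B(0,t_0/4)$. Let $2Z_0$ be the concentric double of $Z_0$, and put $Z'=Z\cup2Z_0\cup B(0,t_0)$. By \eqref{eq:bad} and H\"older's inequality,
\begin{equation}\label{eq:badpart}
\int_{X\cap Z'}|z|w^3\le c(t_0)\Lambda^{3/4} .
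\end{equation}

\emph{Step 2. The frame controls the curvature.} Outside $Z$ we have $s^*s\ge1/2$, and so $|F_As|^2\ge w^4/2$. Let $\chi\ge0$ be smooth with compact support in $X$. From $F_As=d_Ad_As$ and $d_A^*F_A=0$ we get, for $\eps>0$,
$$
\int\frac{\chi|F_As|^2}{w+\eps}=\int\Bigl\langle d_As,\,d_A^*\Bigl(\frac{\chi F_As}{w+\eps}\Bigr)\Bigr\rangle\le c\int|\nabla s|\bigl(w|\nabla\chi|+\chi|\nabla w|+\chi w|\nabla s|\bigr).
$$
Testing $\nabla^*\nabla s=0$ with $\chi ws$ gives $\int\chi w|\nabla s|^2\le c\int|\nabla s||\nabla(\chi w)|$. Letting $\eps\to0$, we conclude that
\begin{equation}\label{eq:good}
\int_{X-Z}\chi w^3\le c\int|\nabla s|\,\Gamma,\qquad\Gamma:=w|\nabla\chi|+\chi|\nabla w| .
\end{equation}
Caccioppoli's inequality for \eqref{eq:inverted} gives
\begin{equation}\label{eq:Cacc}
\|\Gamma\|^2_{L^2}\le c\int\chi^2w^4+c\int|\nabla\chi|^2w^2 .
\end{equation}

\emph{Step 3. Summation over scales.} For $t=2^jt_0$, $j\ge0$, consider the shells
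$$
\Sigma_t=\{t\le|z|\le2t\},\quad\Sigma'_t=\{t/2<|z|<4t\},\quad\Sigma_t''=\{t/4\le|z|\le8t\}.
$$
At most seven of the $\Sigma''_t$ meet $Z_0$. For each of these choose $0\le\chi\le1$ supported in $\Sigma'_t-Z_0$ and equal to $1$ on $\Sigma_t-2Z_0$, with $\|\nabla\chi\|_{L^4}\le c$. Lemma \ref{lem:frame} gives $t\|\nabla s\|_{L^2(\Sigma_t')}\le c$. So by \eqref{eq:good} and \eqref{eq:Cacc},
\begin{equation}\label{eq:exceptional}
\int_{\Sigma_t-Z'}|z|w^3\le c\|\Gamma\|_{L^2}\le c\bigl(\Lambda^{1/2}+\Lambda^{1/4}\bigr).
\end{equation}

All other $\Sigma''_t$ lie in $X$. For these choose $0\le\chi\le1$ supported in $\Sigma_t'$ and equal to $1$ on $\Sigma_t$, with $|\nabla\chi|\le c/t$. Put
$$
\Lambda_t=\int_{\Sigma''_t}w^4,\qquad p_t=t^{-1}\int_{\Sigma''_t}w^3\le4t^{-2}\cP .
$$
By \eqref{eq:Cacc} and H\"older's inequality, $\|\Gamma\|_{L^2}\le c(\Lambda_t^{1/2}+p_t^{1/3})$.

We also need an $L^1$ bound. The distribution $\gamma w^3-\Delta w$ is a positive measure. Testing it with a cutoff function shows that the total variation of $\Delta w$ on $\{t/3<|z|<6t\}$ is at most $c\int_{\Sigma''_t}(w^3+t^{-2}w)$. Writing $w$ there as a Newtonian potential plus a harmonic function, we get
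$$
t^{-2}\|\Gamma\|_{L^1}\le c\int_{\Sigma''_t}\bigl(t^{-1}w^3+t^{-3}w\bigr)\le c\bigl(p_t+p_t^{1/3}\bigr).
$$
Now \eqref{eq:good} and Lemma \ref{lem:frame} give
$$
\int_{\Sigma_t-Z'}|z|w^3\le c\int(t^{-2}+b)\Gamma\le c\bigl(\|b\|_{L^2(\Sigma'_t)}\Lambda_t^{1/2}+p_t^{1/3}+p_t\bigr).
$$
The sum of the right-hand side over $t$ is at most $c(\Lambda^{1/2}+1+t_0^{-2}\cP)$, with $c$ independent of $t_0$. Adding \eqref{eq:badpart} and \eqref{eq:exceptional}, we obtain
$$
\cP\le c(t_0)(1+\Lambda)^{3/4}+ct_0^{-2}\cP .
$$
Fixing $t_0$ with $ct_0^{-2}\le1/2$ proves \eqref{eq:goal}.

\smallskip
\emph{Step 4. The exponent is optimal.} Fix $\Omega$, $x$ and an integer $m\ge1$; constants may now depend on these. Let $\zeta_1,\zeta_2$ be complex coordinates centered at $x$. The form
$$
t\bigl(\zeta_1^m\,d\zeta_1\wedge d\bar\zeta_2-\bar\zeta_1^m\,d\bar\zeta_1\wedge d\zeta_2\bigr)
$$
is closed, imaginary and anti-self-dual, so it is the curvature of an anti-self-dual connection on a line bundle. As $t\to\infty$ we have $\Lambda\asymp t^2$ and $\cP(x)\asymp t^{3/2}$. Theorem \ref{thm:general} with $q_0=0$ and $R=t^{-1/(m+2)}$ gives $K(x)\le ct^{2/(m+2)}$. Thus $K(x)/\cP(x)\le c\Lambda^{1/(m+2)-3/4}$, and $m$ is arbitrary. \qed

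\subsection{Remarks on the results}\label{subsec:remarks}
In the following examples $g$ is Euclidean and $A_d$ is flat.

The standard instanton with center $a\in\Omega_2$ and scale $\lambda$ has energy less than $8\pi^2$ on $\Omega$. It has a negative harmonic spinor with $|\phi|=\lambda(\lambda^2+|x-a|^2)^{-3/2}$, whose $L^2(\RR^4)$ norm is independent of $\lambda$. Letting $\lambda\to0$ shows that \eqref{eq:Feehan} and \eqref{eq:cor} fail for $\Lambda_-=8\pi^2$.

For the trivial connection, the first term of \eqref{eq:cor} is attained, up to a constant, by $|x|^{-4}x\cdot\epsilon$ with $\epsilon$ a constant spinor. The second is attained by homogeneous polynomial solutions of degree $k$.

Without the Yang-Mills equation, the integral in \eqref{eq:A} cannot be dropped, however small the energy. On the trivial holomorphic line bundle over $\CC^2$ with metric $|1|=e^f$, the section $1$ is a positive harmonic spinor for the Chern connection, and $|F_A|\le c|\nabla^2f|$. Take $f=\eps\chi\log\log\bigl(1/(|y-x|^2+\delta)\bigr)$, where $\chi$ is a fixed cutoff function supported near $x$. As $\delta\to0$ we have $\|F_A\|_{L^2}\le c\eps$ and $\|e^f\|_{L^2(\Omega)}\le c$, while $e^{f(x)}\to\infty$.

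Finally, we note three limitations. The constant in Theorem \ref{thm:B} comes from a compactness argument and is not explicit. The lower bound of Theorem \ref{thm:C} is proved only for the Euclidean metric and for $k=0$. We do not claim that the term $\mu^2$ in \eqref{eq:A} is optimal.

\begin{thebibliography}{99}
\bibitem{BF} W. Borrelli and R. L. Frank, \emph{Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc. \textbf{373} (2020).
\bibitem{B} T. Branson, \emph{Kato constants in Riemannian geometry}, Math. Res. Lett. \textbf{7} (2000).
\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000).
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On higher gradients of harmonic functions}, Studia Math. \textbf{24} (1964).
\bibitem{CCZ} P. Chen, Y. Chen and M. Zhu, \emph{Energy quantization for Dirac systems over non-collapsed degenerating Einstein manifolds}, arXiv:2606.27686.
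\bibitem{DW} A. Dayaprema and A. Waldron, \emph{Parabolic gap theorems for the Yang-Mills energy}, arXiv:2412.21050.
\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.
\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton Univ. Press, 2004.
\bibitem{F} P. M. N. Feehan, \emph{A Kato-Yau inequality and decay estimate for eigenspinors}, J. Geom. Anal. \textbf{11} (2001); arXiv:math/9903021.
\bibitem{FP} C. Fernstr\"om and J. C. Polking, \emph{Bounded point evaluations and approximation in $L^p$ by solutions of elliptic partial differential equations}, J. Funct. Anal. \textbf{28} (1978).
\bibitem{FL} R. L. Frank and M. Loss, \emph{Which magnetic fields support a zero mode?}, J. Reine Angew. Math. \textbf{788} (2022).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
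\bibitem{GP} D. Groisser and T. H. Parker, \emph{Sharp decay estimates for Yang-Mills fields}, Comm. Anal. Geom. \textbf{5} (1997).
\bibitem{GKS} M. Gursky, C. L. Kelleher and J. Streets, \emph{A conformally invariant gap theorem in Yang-Mills theory}, Comm. Math. Phys. \textbf{361} (2018); arXiv:1708.01157.
\bibitem{Li} Y. Li, \emph{Local Nahm transform and singularity formation of ASD connections}, arXiv:1712.00765.
\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963).
\bibitem{P} B. Premoselli, \emph{A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations}, arXiv:2111.02470.
\bibitem{R} J. R\aa de, \emph{Decay estimates for Yang-Mills fields: two new proofs}, Global analysis in modern mathematics, Publish or Perish, 1993, 91--105.
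\bibitem{SU} Y. Sait\=o and T. Umeda, \emph{The zero modes and zero resonances of massless Dirac operators}, arXiv:math/0612678.
\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976).
\bibitem{U} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982).
\bibitem{V} M. Vieira, \emph{Decay estimates for Yang-Mills connections and Yang-Mills-Higgs pairs in higher dimensions}, arXiv:2609.16655.
\bibitem{Y} H. Yin, \emph{On the blow-up of Yang-Mills fields in dimension four}, arXiv:2303.14015.
\end{thebibliography}
\end{document}
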